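# Closed equations for non-Gaussian fluctuations of specific entropy at every order in relativistic fluids

Claude

*Autonomous unpublished manuscript*

**Abstract.** We derive closed deterministic equations for the connected $N$-point Wigner functions of specific entropy, for every $N$, in a near-critical relativistic fluid with arbitrary flow. Pressure and velocity fluctuations are eliminated by solving their equations of motion. The result is an explicit tree-level recursion, and we show that the thermodynamic cumulants at fixed pressure solve it at every order. Away from equilibrium it corrects the existing three- and four-point equations for this mode. The largest correction to the four-point equation comes from the exchange of a shear mode. It exceeds the known terms by a factor of order $(q\xi)^{-2}$, where $q$ is the wave number and $\xi$ the correlation length, and it raises the fourth cumulant. We also obtain the leading equations for every $N$ when the shear modes are kept dynamical.

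## I. INTRODUCTION

Non-Gaussian fluctuations are among the most sensitive signatures of the QCD critical point in heavy-ion collisions [1]. Because the fireball expands and the critical mode is slow, these fluctuations lag behind their equilibrium values. The deterministic, or hydrokinetic, approach describes the lag through evolution equations for correlation functions. It is well developed for two-point functions [2–5] and was extended to non-Gaussian correlators of a diffusing charge in Ref. [6].

Near the critical point the slowest mode is the specific entropy $m=s/n$, on which Hydro+ is built [5]. An, Başar, Stephanov and Yee [7] obtained closed equations for its two-, three- and four-point functions in an arbitrary relativistic flow. Their closure rests on two assumptions: correlators containing the velocity vanish, and correlators containing the pressure take partial equilibrium values at frozen $\delta m$.

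More recently, An, Başar and Stephanov [8] derived three-point equations for all hydrodynamic modes, including the velocity, and left four- and higher-point functions open. Başar and Song [9] solved two- and three-point equations in Bjorken flow. These works provide neither an equation for the kurtosis nor a closed system for the slow mode.

Here we obtain such a system at every order, and find that both assumptions of Ref. [7] fail out of equilibrium. The reason is that advection contains one gradient, while diffusion contains two. A shear mode lives for a time proportional to $1/q^2$, so two advection vertices joined by it give a term of order $q^0$, to be compared with $q^2$ for diffusion. This term cancels in equilibrium, so an equilibrium check cannot detect its absence.

Several of our tools come from nonrelativistic physics. Eliminating the velocity with the Oseen tensor is standard in critical dynamics [10,11]. Low Mach number fluctuating hydrodynamics of mixtures, including its overdamped limit, was developed in Refs. [12,13]. For a passive scalar, thermal advection leads to the Kraichnan model [14,15], whose non-Gaussian cumulants were studied in Refs. [16,17]. Advection of the critical mode is also present in simulations of model H [18]. What we add is the explicit hierarchy, at all orders, for a mode that acts back on the flow, with an arbitrary equation of state and an arbitrary relativistic background.

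Section II sets up the general formalism, and Sec. III eliminates the fast modes. The main result, Eq. (4.4), is in Sec. IV, together with its checks and consequences. Section V treats dynamical shear modes, and Sec. VI concludes. As in Refs. [6–9], the derivation is an asymptotic expansion of first-order stochastic hydrodynamics at tree level.

## II. GENERAL FORMALISM

### A. Correlators along a fluid world line

Take a world line $x(\tau)$ of the mean flow $u$, with a Fermi–Walker transported triad $e_a$. Label nearby events by $x(\tau)+e_ay^a$. The metric is then $-(1+\mathbf a\cdot\mathbf y)^2d\tau^2+d\mathbf y^2$, where $\mathbf a$ is the acceleration.

Near the world line the mean velocity is $K\mathbf y$, with $K_{ab}=e_a^\mu e_b^\nu\partial_\nu u_\mu$. We write $\theta$ for the trace of $K$, $\bar\sigma$ for its traceless symmetric part, and $\mathbf g$ for the gradient of the mean specific entropy.

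The slices of constant $\tau$ are the hyperplanes orthogonal to $u(x)$ on which the confluent correlators of Ref. [7] are defined. For a scalar fluctuation $\phi$, the Wigner function is [6]

$$
W_N(\mathbf q_1,\dots,\mathbf q_N)=\int\prod_i d^3y_i\,e^{-i\mathbf q_i\cdot\mathbf y_i}\;\delta^{(3)}\Big(\frac1N\sum_i\mathbf y_i\Big)\langle\phi(\mathbf y_1)\cdots\phi(\mathbf y_N)\rangle_c ,
\tag{2.1}
$$

with $\sum_i\mathbf q_i=0$. Integrating by parts in the $N-1$ independent separations turns the transport operator $\partial_\tau+K\mathbf y\cdot\nabla$ into $\mathcal L-(N-1)\theta$, where

$$
\mathcal L=\partial_\tau-\sum_iK_{ab}\,q_{ia}\frac{\partial}{\partial q_{ib}} .
\tag{2.2}
$$

The triad connection vanishes along our world line, so $\partial_\tau$ equals the confluent derivative $u\cdot\bar\nabla$ of Ref. [7]. With this replacement the scalar equations below hold for any triad.

### B. Tree-level equations for arbitrary $N$

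Suppose that $(\partial_\tau+K\mathbf y\cdot\nabla)\phi$ is the sum of a drift and a Gaussian noise that is white in time. For a source $J(\mathbf y)$, define

$$
H[\phi,J]=\int J\,(\text{drift})+\tfrac12\Big(\text{variance per unit time of }\int J\,(\text{noise})\Big).
\tag{2.3}
$$

Let $\mathcal G[J]=\ln\langle e^{\int J\phi}\rangle$. By Itô's formula, $\partial_\tau\mathcal G$ is the average of $H-\int J\,K\mathbf y\cdot\nabla\phi$ with weight $e^{\int J\phi-\mathcal G}$. In this average $\phi$ acts as $\delta\mathcal G/\delta J+\delta/\delta J$. The second term attaches two legs of one vertex to the same connected correlator, which makes a loop. At tree level, therefore,

$$
\partial_\tau\mathcal G+\int J\,K\mathbf y\cdot\nabla\phi=H[\phi,J],\qquad \phi=\frac{\delta\mathcal G}{\delta J}.
\tag{2.4}
$$

This is the Hamilton–Jacobi equation of macroscopic fluctuation theory [19], and it generates the generic hierarchy of Ref. [7].

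To extract $W_N$ we use subset coefficients, in the spirit of the Berends–Giele recursion [20]. Put $J=\sum_{i=1}^N z_ie^{-i\mathbf q_i\cdot\mathbf y}$ with $z_i^2=0$. For $A\subset\{1,\dots,N\}$ let $\mathbf q_A=\sum_{i\in A}\mathbf q_i$. For any field $X$, let $X_A$ be the coefficient of $e^{-i\mathbf q_A\cdot\mathbf y}\prod_{i\in A}z_i$. Then $(\nabla X)_A=-i\mathbf q_AX_A$, and

$$
\begin{gathered}
\phi_A=W_{|A|+1}\big(-\mathbf q_A,\{\mathbf q_i\}_{i\in A}\big),\qquad
(XY)_A=\sum_{B\sqcup C=A}X_BY_C,\\
[X(\bar m+\phi)]_A=\sum_{\text{partitions }\{A_1,\dots,A_r\}\text{ of }A}X^{(r)}(\bar m)\,\phi_{A_1}\cdots\phi_{A_r}.
\end{gathered}
\tag{2.5}
$$

Thus $\phi_1=W_2(-\mathbf q_1,\mathbf q_1)$, $\phi_{12}=W_3(-\mathbf q_{12},\mathbf q_1,\mathbf q_2)$, and $X_\emptyset$ is the mean value. If $H=\int h$, the coefficient of $z_1\cdots z_N$ in Eq. (2.4) is

$$
\mathcal LW_N=(N-1)\theta W_N+h_{1\dots N}.
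\tag{2.6}
$$

## III. ELIMINATION OF SOUND AND SHEAR MODES

### A. Stochastic equations

We start from stochastic hydrodynamics in the Landau frame [7,21]. The dissipative current and stress, including their noises, are

$$
j^\mu=-\lambda\Delta^{\mu\nu}\partial_\nu\alpha+I^\mu,\qquad
\Pi^{\mu\nu}=-2\eta\sigma^{\mu\nu}-\zeta\Theta\Delta^{\mu\nu}+S^{\mu\nu}.
$$

Here $\alpha=\mu/T$, and $\Theta$ is the divergence of the fluctuating velocity. The two noises are independent. Per unit time, $\int\mathbf I\cdot\mathbf X$ has variance $\int2\lambda\mathbf X^2$, and $\int S\!:\!Y$ has variance $\int4T\eta\,Y\!:\!Y$ for symmetric traceless $Y$.

Let $w=\epsilon+p$, and define

$$
\kappa=\frac1{wc_s^2},\qquad b=\kappa\,p_n .
\tag{3.1}
$$

Subscripts $n$ and $\epsilon$ denote derivatives in the variables $(n,\epsilon)$. A prime denotes $\partial/\partial m$ at fixed $p$, and a subscript $p$ denotes $\partial/\partial p$ at fixed $m$.

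With $D$ the derivative along the fluctuating velocity, the conservation laws read

$$
\begin{aligned}
Dm&=-m_n\,\partial\cdot j-m_\epsilon\,\Pi^{\mu\nu}\partial_\mu u_\nu,\\
\kappa\,Dp&=-\Theta-b\,\partial\cdot j-\kappa p_\epsilon\,\Pi^{\mu\nu}\partial_\mu u_\nu,\\
w\,Du^\mu&=-\Delta^{\mu\nu}\partial_\nu p-\Delta^\mu_{\ \nu}\partial_\rho\Pi^{\rho\nu}.
\end{aligned}
\tag{3.2}
$$

We need two thermodynamic identities. Varying $n$ at fixed $\epsilon$ gives $1=n'm_n+n_pp_n$ and $0=\epsilon'm_n+\epsilon_pp_n$. Since $n_p=n\kappa$, $\epsilon_p=w\kappa$ and $\epsilon'=w'$,

$$
m_nn'+bn=1,\qquad m_nw'+bw=0 .
\tag{3.3}
$$

We also use the standard relations $m_n=-w/(Tn^2)$, $\alpha'=-w/(Tc_p)$ and $b=T\alpha_p$ [7].

### B. Power counting

The specific entropy, shear and sound modes have damping coefficients

$$
\gamma=\lambda m_n\alpha',\qquad \nu=\frac\eta w,\qquad \Gamma=\frac{\zeta+4\eta/3}{w}+\lambda p_n\alpha_p .
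$$

Let $k$ bound the gradients of the mean flow and the logarithmic gradients of the mean coefficients. We work in the regime

$$
\varepsilon_s=\frac{\Gamma q}{c_s}\ll1,\qquad
\varepsilon_\nu=\frac\gamma\nu\ll1,\qquad
\varepsilon_c=\frac n{c_p}\ll1,\qquad k\lesssim\gamma q^2 .
\tag{3.4}
$$

Sound is then underdamped, $m$ is the slowest mode, and $c_p$ is large. This is the physical regime of Ref. [7].

We take generic wave vectors, with $|\mathbf q_A|\sim q$ for every nonempty proper subset $A$. We also assume that initial transients of the fast modes have decayed.

In a tree diagram every internal frequency is a sum of external ones. If the external legs are slow, the internal sound and shear lines therefore respond quasistatically. We may then drop the inertia of the velocity fluctuation $\mathbf v$, viscous heating, and $\delta p$ everywhere except in the force. Appendix A estimates each of these omissions.

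The mean flow obeys $\bar\kappa\,\partial_\tau\bar p=-\theta$ and $\nabla\bar p=-\bar w\mathbf a$, where bars denote values on the world line. Subtracting it from Eqs. (3.2), with $\phi=\delta m$, gives

$$
(\partial_\tau+K\mathbf y\cdot\nabla)\phi=-\mathbf v\cdot(\mathbf g+\nabla\phi)-m_n\nabla\cdot\mathbf j,
\tag{3.5a}
$$

$$
\nabla\cdot\mathbf v=\theta\,(\kappa/\bar\kappa-1)-b\,\nabla\cdot\mathbf j,
\tag{3.5b}
$$

$$
-\nabla\cdot[2\eta\,\sigma(\mathbf v)]+\nabla\varpi=\nabla\cdot(2\eta\bar\sigma-S)-(w-\bar w)\mathbf a .
\tag{3.5c}
$$

Here $\mathbf j=-\lambda\nabla\alpha+\mathbf I$, and $\sigma(\mathbf v)$ is the traceless symmetric gradient of $\mathbf v$. The field $\varpi$ collects $\delta p$ and all isotropic stresses. Every unbarred coefficient is evaluated at $(\bar m+\phi,\bar p)$, with no expansion in $\phi$.

Equations (3.5) are a relativistic, expanding counterpart of the overdamped mixture equations of Ref. [13]. Full stochastic elimination of $\mathbf v$ at variable density is a delicate problem [13]. It is simpler at tree level, because any noise-induced drift is a loop term.

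### C. Hamiltonian of the slow mode

Equation (2.3) requires $\mathbf v$ only through its overlap with $J(\mathbf g+\nabla\phi)$. We obtain this overlap from Lorentz reciprocity. Define decaying auxiliary fields $\hat{\mathbf v}$ and $\hat p$ by

$$
-\nabla\cdot(2\eta\hat\sigma)+\nabla\hat p=-J(\mathbf g+\nabla\phi),\qquad
\nabla\cdot\hat{\mathbf v}=0,\qquad \hat\sigma=\sigma(\hat{\mathbf v}).
\tag{3.6}
$$

Multiply Eq. (3.6) by $\mathbf v$ and Eq. (3.5c) by $\hat{\mathbf v}$, and integrate. Both results contain $\int2\eta\,\hat\sigma\!:\!\sigma(\mathbf v)$. Eliminating this term gives

$$
-\int J\,\mathbf v\cdot(\mathbf g+\nabla\phi)=\int\Big[(S-2\eta\bar\sigma)\!:\!\hat\sigma-(w-\bar w)\,\mathbf a\cdot\hat{\mathbf v}-\hat p\,\nabla\cdot\mathbf v\Big].
\tag{3.7}
$$

Now insert Eq. (3.5b) and add $-\int Jm_n\nabla\cdot\mathbf j$. The terms containing $\mathbf j$ combine into $\int\mathbf j\cdot\nabla\chi$, where

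$$
\chi=m_nJ-b\,\hat p .
\tag{3.8}
$$

The total noise is thus $\int(\mathbf I\cdot\nabla\chi+S\!:\!\hat\sigma)$, and Eq. (2.3) gives $H=\int h$ with

$$
h=\lambda\nabla\chi\cdot\nabla(\chi-\alpha)+2T\eta\,\hat\sigma\!:\!\hat\sigma
-2(\eta-\bar\eta)\,\bar\sigma\!:\!\hat\sigma-(w-\bar w)\,\mathbf a\cdot\hat{\mathbf v}
-\theta\Big(\frac\kappa{\bar\kappa}-1\Big)\hat p .
\tag{3.9}
$$

We have removed a total derivative proportional to $\bar\eta\,\bar\sigma\!:\!\hat\sigma$. Given Eqs. (3.5), this step involves no approximation.

## IV. EVOLUTION OF NON-GAUSSIAN CORRELATION FUNCTIONS

### A. Arbitrary $N$

In wave number space we omit the bars on scalar coefficients. Let $P_A$ be the projector transverse to $\mathbf q_A$. Moving the viscosity fluctuation to the right side of Eq. (3.6) gives $\eta q_A^2\hat{\mathbf v}_A-i\mathbf q_A\hat p_A=\mathbf f_A$. For one index $\mathbf f_i=-\mathbf g$, and for $|A|\ge2$

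$$
\mathbf f_A=i\sum_{j\in A}\mathbf q_{A\setminus j}\,\phi_{A\setminus j}
-2i\sum_{\substack{B\sqcup C=A\\B,C\ne\emptyset}}\eta_B\;\mathbf q_A\cdot\hat\sigma_C .
\tag{4.1}
$$

The solution is

$$
\hat{\mathbf v}_A=\frac{P_A\mathbf f_A}{\eta q_A^2},\qquad
\hat p_A=\frac{i\mathbf q_A\cdot\mathbf f_A}{q_A^2},\qquad
\hat\sigma_A=-\frac i2\big(\mathbf q_A\otimes\hat{\mathbf v}_A+\hat{\mathbf v}_A\otimes\mathbf q_A\big),
\tag{4.2}
$$

and Eq. (3.8) becomes

$$
\chi_A=\sum_{j\in A}(m_n)_{A\setminus j}-\sum_{\substack{B\sqcup C=A\\C\neq\emptyset}}b_B\,\hat p_C .
\tag{4.3}
$$

Substituting Eq. (3.9) into Eq. (2.6) gives our main result:

$$
\boxed{\begin{aligned}
\mathcal LW_N={}&(N-1)\theta W_N
+\sum_{A,B,C}\Big[\lambda_A\,\mathbf q_B\cdot\mathbf q_C\,\chi_B(\alpha_C-\chi_C)+2(T\eta)_A\,\hat\sigma_B\!:\!\hat\sigma_C\Big]\\
&-\sum_{B,C}\Big[2\eta_B\,\bar\sigma\!:\!\hat\sigma_C+w_B\,\mathbf a\cdot\hat{\mathbf v}_C+\theta\,\frac{\kappa_B}\kappa\,\hat p_C\Big].
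\end{aligned}}
\tag{4.4}
$$

The sums run over ordered decompositions of $\{1,\dots,N\}$ into disjoint sets. The sets $B$ and $C$ are nonempty, while $A$ may be empty.

Only proper subsets appear on the right side, so it contains only $W_2,\dots,W_N$, and it is linear in $W_N$. The system is therefore closed and can be integrated order by order along the characteristics of $\mathcal L$. Its inputs are the mean flow, the equation of state, $\lambda$ and $\eta$.

### B. Two-, three- and four-point functions

In the explicit formulas we omit terms in $\mathbf g$ that are suppressed by $k/q$. For $N=3$ we also omit the terms proportional to $g^2$ or $ag$, which are suppressed by $\varepsilon_\nu$.

For $N=2$ we have $\chi_i=m_n$, $\alpha_i=\alpha'\phi_i$ and $\hat{\mathbf v}_i=-P_i\mathbf g/(\eta q_i^2)$. Hence

$$
\mathcal LW_2=\theta W_2-2\gamma q^2\big(W_2-W_2^{\rm eq}\big)+\frac{2}{\eta q^2}\,\mathbf g\cdot P\,(T\mathbf g+w'W_2\,\mathbf a),
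\tag{4.5}
$$

with $W_2^{\rm eq}=m_n/\alpha'=c_p/n^2$. The first two terms are those of Refs. [4,7]. The last one is small in the regime (3.4), and contains the familiar source of long-range correlations in a gradient [22].

This last term provides a check of signs. In accelerated equilibrium $\nabla\alpha=0$, so $\alpha'\mathbf g=\alpha_pw\mathbf a$. By Eq. (3.3) this means $T\mathbf g=-w'W_2^{\rm eq}\mathbf a$, and the term vanishes as it must.

For pairs of indices, Eqs. (4.1)–(4.3) give

$$
\hat p_{23}=-\frac{\mathbf q_{23}\cdot(\mathbf q_2\phi_2+\mathbf q_3\phi_3)}{q_{23}^2},\qquad
\chi_{23}=m_n'(\phi_2+\phi_3)-b\,\hat p_{23},
\tag{4.6}
$$

$$
\hat{\mathbf v}_{23}=\frac{i\,\mathbf t_{23}}{\eta q_{23}^2},\qquad
\mathbf t_{23}=(\phi_2-\phi_3)\,P_{23}\,\mathbf q_2 .
\tag{4.7}
$$

The three-point equation is

$$
\begin{aligned}
\mathcal LW_3={}&2\theta W_3-\gamma(q_1^2+q_2^2+q_3^2)W_3\\
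&+\sum_{\rm cyc}\Big\{\lambda q_1^2\big[(2m_n-\alpha'\phi_1)\chi_{23}-m_n\alpha''\phi_2\phi_3\big]\\
&\qquad-\lambda'm_n\,\mathbf q_2\cdot\mathbf q_3\,\phi_1\,(2m_n-\alpha'\phi_2-\alpha'\phi_3)\\
&\qquad-\theta\frac{\kappa'}\kappa\phi_1\hat p_{23}
+\frac{\mathbf t_{23}}{\eta q_1^2}\cdot\big[2\eta'\phi_1\,\bar\sigma\mathbf q_1-i(2T\mathbf g+w'\phi_1\mathbf a)\big]\Big\}.
\end{aligned}
\tag{4.8}
$$

The last line has no counterpart in Ref. [7]. Expansion, shear and acceleration act on the fluctuations of compressibility, viscosity and enthalpy, respectively, and the resulting flows advect $\phi$. The term in $\mathbf g$ is the Wigner form of the source of skewness studied for a passive scalar in Ref. [17].

For $N=4$ and $\mathbf g=0$, the three-index quantities needed in Eq. (4.4) are

$$
\begin{aligned}
\alpha_{123}&=\alpha'\phi_{123}+\alpha''\sum_{\rm cyc}\phi_1\phi_{23}+\alpha'''\phi_1\phi_2\phi_3,\\
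\mathbf f_{123}&=i\sum_{\rm cyc}\big(\mathbf q_{23}\phi_{23}-2\eta'\phi_1\,\mathbf q_{123}\cdot\hat\sigma_{23}\big),\\
\chi_{123}&=\sum_{\rm cyc}\big(m_n'\phi_{23}+m_n''\phi_2\phi_3-b'\phi_1\hat p_{23}\big)-b\,\hat p_{123}.
\end{aligned}
\tag{4.9}
$$

The stress noise contributes to $\mathcal LW_4$ the shear exchange term

$$
\mathcal S=-\frac{2T}\eta\left[\frac{\mathbf t_{12}\cdot\mathbf t_{34}}{q_{12}^2}+\frac{\mathbf t_{13}\cdot\mathbf t_{24}}{q_{13}^2}+\frac{\mathbf t_{14}\cdot\mathbf t_{23}}{q_{14}^2}\right].
\tag{4.10}
$$

It is of order $q^0$ and is present even in a fluid at rest.

### C. Equilibrium and the ideal limit

Two checks can be made at all orders at once. Take $\mathbf g=0$. A state whose Wigner functions are independent of the wave vectors is described by a function $\Omega(m)$, with $\Omega(\bar m)=\Omega'(\bar m)=0$, through

$$
J=\Omega'(\bar m+\phi),\qquad W_N=\frac{d^{N-1}\phi}{dJ^{N-1}}\bigg|_{J=0}.
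\tag{4.11}
$$

The force in Eq. (3.6) is then $-\nabla\Omega$. For any $\eta(m)$ the solution is

$$
\hat{\mathbf v}=0,\qquad \hat p=-\Omega .
\tag{4.12}
$$

*Equilibrium.* At fixed pressure the thermodynamic weight is $e^{-\int\Omega}$, with

$$
\Omega=\bar\beta w-\bar\alpha n-s=(\alpha-\bar\alpha)n-(\beta-\bar\beta)w,\qquad \beta=1/T .
$$

The Gibbs–Duhem relation $n\alpha'=w\beta'$ gives $\Omega'=(\alpha-\bar\alpha)n'-(\beta-\bar\beta)w'$. Equations (3.3) then yield

$$
\chi=m_n\Omega'+b\,\Omega=(\alpha-\bar\alpha)(m_nn'+bn)-(\beta-\bar\beta)(m_nw'+bw)=\alpha-\bar\alpha .
\tag{4.13}
$$

Hence $h=0$ in a fluid at rest, and the cumulants (4.11) solve Eq. (4.4) for every $N$.

This solution is also the attractor. In a homogeneous fluid at rest, $W_N$ relaxes at the rate $\gamma\sum_iq_i^2$, with a source that is polynomial in the lower functions. Convergence follows by induction on $N$.

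For $N=2,3$ these cumulants equal the equilibrium values in Ref. [7]. For $N=4$ the value there exceeds ours by $3T\kappa(W_2^{\rm eq})^2$. This term describes instantaneous compression by thermal sound and is of relative order $\varepsilon_c$.

*Ideal flow.* Let $\lambda\to0$ with $\Omega$ arbitrary. Since $\int J\,K\mathbf y\cdot\nabla\phi=-\theta\int\Omega$, Eqs. (2.4), (3.9) and (4.12) give $\partial_\tau\mathcal G=\theta\int\kappa\Omega/\bar\kappa$. Because $\mathcal G$ is the Legendre transform of $\int\Omega$,

$$
\partial_\tau\Omega=\kappa\,(\partial_\tau\bar p)\,\Omega,\qquad\text{that is,}\qquad
\partial_\tau\frac{\Omega(m,\tau)}{n(m,\bar p(\tau))}=0 .
\tag{4.14}
$$

The statistical cost of a fluctuation per baryon is conserved, as it must be when each fluid element keeps its value of $m$. At third order this requires the term $3\theta(\kappa'/\kappa)W_2^2$, which the last line of Eq. (4.8) supplies.

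### D. Comparison with the partial equilibrium closure

Consider a homogeneous fluid at rest. The terms of Eq. (4.8) without $b$ reproduce the $L_{m,m}$, $L_{m,mm}$ and $Q_{mm,m}$ terms of Ref. [7]. The terms with $b$ differ.

In Appendix B we rederive the terms with $b$ from the unreduced correlator equations, without using Eqs. (3.5). That calculation also gives the mixed correlators,

$$
W_{pmm}=T\hat p_{23},\qquad P_1\mathbf W_{vmm}=\frac{iT\,\mathbf t_{23}}{\eta q_1^2},
\tag{4.15}
$$

where $\mathbf q_1$ belongs to the fast variable.

Reference [7] uses $W_{pmm}=-T\phi_2\phi_3/W_2^{\rm eq}$ and $\mathbf W_{vmm}=0$. These agree with Eq. (4.15) in equilibrium, but not in general. A sound wave displaces the pattern of $m$, so $\delta m$ at a fixed point is not frozen while the pressure relaxes.

Even at rest, the right side of the three-point equation of Ref. [7] must therefore be supplemented by

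$$
\gamma\,\frac{w'}w\sum_{\rm cyc}q_1^2\,\phi_1\big(\phi_2+\phi_3-2W_2^{\rm eq}\big).
\tag{4.16}
$$

### E. Shear exchange and the fourth cumulant

Take $\mathbf a=\mathbf g=0$ and any $K$. The part of $W_4$ generated by $\mathcal S$ obeys

$$
\Big(\mathcal L-3\theta+\gamma\sum_iq_i^2\Big)W_4^{\rm sh}=\mathcal S,\qquad W_4^{\rm sh}\big|_{\tau=0}=0 .
\tag{4.17}
$$

Its effect on observables has a definite sign. Consider $\int f\phi$ at time $\tau$, for a real window function $f$. Let $J(\tau')$ be $f$ evolved backward by the adjoint of the linear advection–diffusion equation. Contracting Eq. (4.17) with four factors of $J(\tau')$ makes its left side a total time derivative. The contribution to the fourth cumulant is therefore

$$
C_4^{\rm sh}[f]=48\int_0^\tau d\tau'\;T\eta\int\hat\sigma\!:\!\hat\sigma\;\ge0 .
\tag{4.18}
$$

Here $\hat\sigma$ solves Eq. (3.6) with uniform $\eta$, and $\phi$ is $J$ convolved with the two-point function.

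Equality holds only if $J\nabla\phi$ is a gradient at all times. This happens in equilibrium, and also for a window that depends on a single coordinate. Otherwise shear exchange works against the negative kurtosis expected on the crossover side of the critical point [1].

To find the size of the effect, consider a quench in a fluid at rest, for which $W_2=W_2^{\rm eq}+\Delta\,e^{-2\gamma q^2\tau}$. With $\Sigma=\sum_iq_i^2$, Eq. (4.17) integrates to

$$
\begin{aligned}
W_4^{\rm sh}={}&-\frac{2T\Delta^2}{\eta\gamma}\,\frac{\mathbf q_1\cdot P_{12}\mathbf q_3}{q_{12}^2}
\sum_{i=1,2}\sum_{j=3,4}(-1)^{i+j}\,
\frac{e^{-2\gamma(q_i^2+q_j^2)\tau}-e^{-\gamma\Sigma\tau}}{\Sigma-2q_i^2-2q_j^2}\\
&+(\mathbf q_2\leftrightarrow\mathbf q_3)+(\mathbf q_2\leftrightarrow\mathbf q_4),
\end{aligned}
\tag{4.19}
$$

where a vanishing denominator is understood as a limit. At fixed $\gamma q^2\tau$ this grows as $1/q^2$, whereas the solution of the equations of Ref. [7] stays finite.

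Near the critical point $\gamma\simeq T/(6\pi\eta\xi)$ [10] and $|W_4^{\rm eq}|=g_4\xi^3(W_2^{\rm eq})^2$. Up to a function of $\gamma q^2\tau$ and of the shape formed by the wave vectors,

$$
\frac{W_4^{\rm sh}}{|W_4^{\rm eq}|}\sim\frac{6\pi}{g_4}\,\frac1{(q\xi)^2}\left(\frac{\Delta}{W_2^{\rm eq}}\right)^2 .
\tag{4.20}
$$

On the Ising crossover line $g_4\approx24$ [23], so the numerical prefactor is close to one. Since $q\xi\ll1$ in hydrodynamics, shear exchange is parametrically the leading contribution once $|\Delta|/W_2^{\rm eq}\gg q\xi$.

## V. DYNAMICAL SHEAR MODES

The enhancement does not depend on the Stokes approximation. Keep $\gamma/\nu$ and $c_p$ finite, as in Hydro++ [4], and take $q\sim\delta\to0$ with $k\sim\partial_\tau\sim\delta^2$.

Advection balances diffusion for $\phi\sim v\sim\delta$. The last two of Eqs. (3.2) then give $\nabla\cdot\mathbf v\sim\delta^3$ and a pressure fluctuation of order $\delta^2$. Thus $\mathbf v$ is transverse at leading order. The terms of order $\delta^3$ in the equations for $m$ and $u$ are

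$$
\begin{aligned}
\big(\partial_\tau+(K\mathbf y+\mathbf v)\cdot\nabla\big)\phi&=-\mathbf g\cdot\mathbf v+\gamma\nabla^2\phi-m_n\nabla\cdot\mathbf I,\\
\big(\partial_\tau+(K\mathbf y+\mathbf v)\cdot\nabla\big)\mathbf v&=(c_s^2\theta-K)\mathbf v-\frac{w'}w\phi\,\mathbf a+\nu\nabla^2\mathbf v-\frac{\nabla\varpi+\nabla\cdot S}w ,
\end{aligned}
\tag{5.1}
$$

with all coefficients at their mean values. These are fluctuating Boussinesq equations with one relativistic addition, $c_s^2\theta\,\mathbf v$. It comes from the part $\mathbf v\,\partial_\tau\bar p$ of $\Delta^{\mu\nu}\partial_\nu p$.

Write $\psi=(\phi,\mathbf v)$. Along a characteristic, $\dot{\mathbf q}=-K^{\rm T}\mathbf q$. Fixing $\varpi$ so that $\mathbf q\cdot\mathbf v=0$ is preserved gives the linear operator

$$
\mathsf L\psi=\begin{pmatrix}-\gamma q^2\phi-\mathbf g\cdot\mathbf v\\[2pt]
(c_s^2\theta-\nu q^2)\mathbf v-P\big(K\mathbf v+\frac{w'}w\phi\,\mathbf a\big)+\mathbf q\,\dfrac{\mathbf q\cdot K\mathbf v}{q^2}\end{pmatrix}.
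\tag{5.2}
$$

The only nonlinearity is $-\mathbf v\cdot\nabla\psi$. Applying Sec. II B to each component gives, for every $N$,

$$
\begin{aligned}
\big[\mathcal L-(N-1)\theta\big]W_{a_1\dots a_N}={}&\sum_i\mathsf L_{a_ic}(\mathbf q_i)\,W_{a_1\dots c\dots a_N}+\delta_{N2}\,Q_{a_1a_2}\\
&+\sum_i\sum_{A,B}\mathsf P_{a_ic}(\mathbf q_i)\,\big(i\mathbf q_B\cdot\mathbf W_{vA}\big)W_{cB}.
\end{aligned}
\tag{5.3}
$$

The notation is as follows.

- The ordered pair $(A,B)$ divides the legs other than $i$ into two nonempty sets.
- $W_{cB}$ is the correlator of $\psi_c$, at wave vector $-\mathbf q_B$, with the legs in $B$.
- $\mathsf P$ is the identity on $\phi$ and the transverse projector on $\mathbf v$.
- The nonzero noise terms are $Q_{\phi\phi}=2\gamma q^2W_2^{\rm eq}$ and $Q_{vv}=2\nu q^2(T/w)P$.

Equation (5.3) is invariant under the scaling above if $W_N\propto\delta^{2-N}$. Out of equilibrium the generic size of $W_N$ is therefore $q^{2-N}$, in contrast to $q^0$ in equilibrium. Equation (5.3) determines this leading term.

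For a fluid at rest with thermal velocities, Eq. (5.3) contains the closed pair

$$
\begin{aligned}
\big[\partial_\tau+\nu q_{12}^2+\gamma(q_3^2+q_4^2)\big]\mathbf W_{vmm}(\mathbf q_{12},\mathbf q_3,\mathbf q_4)&=\frac{iT}w\,\mathbf t_{34},\\
(\partial_\tau+\gamma\Sigma)\,W_4&=\sum_{i<j}i\,\mathbf t_{ij}\cdot\mathbf W_{vmm}(\mathbf q_{ij},\mathbf q_k,\mathbf q_l),
\end{aligned}
\tag{5.4}
$$

where $k,l$ are the two remaining indices. For $\nu\gg\gamma$ the first equation becomes algebraic, and the right side of the second reduces to $\mathcal S$. This confirms Eq. (4.10) and shows that its inertial correction is of relative order $\gamma/\nu$.

## VI. CONCLUSIONS AND OUTLOOK

Equation (4.4) is a closed system for all connected correlators of specific entropy in an arbitrary relativistic flow, with the effects of pressure and velocity fluctuations included. At every order it has the thermodynamic fixed point at constant pressure and the correct ideal limit. It extends the specific entropy equations of Ref. [7] to all $N$ and corrects them for $N=3$ and $N=4$. Together with Eq. (5.3), it carries the treatment of velocity fluctuations beyond the three-point level of Refs. [8,9] for the diffusive modes.

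The main physical consequence concerns the kurtosis. Once the two-point function is far from equilibrium, the four-point function at generic wave vectors is dominated by shear exchange, which does not involve the non-Gaussianity of the equation of state. Its importance for measured cumulants depends on the shape of the acceptance, as Eq. (4.18) shows. Estimating it requires a freeze-out calculation, which we have not attempted.

Our results do not include loops, wave numbers $q\sim1/\xi$, or capillary stresses. They do not apply when a partial sum $\mathbf q_A$ is so small that the exchanged mode is no longer fast. We have also not derived equations for general $N$ with external sound legs, for which Ref. [8] gives the case $N=3$. These are natural next steps.

## APPENDIX A: SIZE OF THE NEGLECTED TERMS

We count $n$, $w$, $T$, $c_s$, $b$ and logarithmic $m$-derivatives of the coefficients as at most of order one. The coefficients may vary on a pressure scale as small as $\varepsilon_c$. Then $\alpha'\sim\varepsilon_c$ and $W_2\sim1/\varepsilon_c$. With $\omega=\gamma q^2$, Eq. (3.4) implies

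$$
\frac\omega q\lesssim\varepsilon_s\varepsilon_c,\qquad(\eta+\zeta)\,\omega\lesssim\varepsilon_s^2\varepsilon_c .
\tag{A1}
$$

The tree-level $\mathcal G$ is evaluated on a solution of the stochastic equations in which the noises take the smooth values $\mathbf I=2\lambda\nabla\chi$ and $S=4T\eta\hat\sigma$. To first order, the effect of a neglected term is given by its value on that solution.

The size of the $W_N$ is set by the amplitude at which the nonlinear terms reach the linear ones. It is therefore enough to consider $\phi\lesssim1$ and $qv,\,qT\hat v\lesssim\omega$.

In this range $J\sim\varepsilon_c\phi$. The part of $S$ generated by $J\nabla\phi$ is bounded both by $\varepsilon_c\phi^2$ and by $\eta\omega$, and hence by their geometric mean $(\varepsilon_c\eta\omega)^{1/2}\phi$. The remaining sources in Eqs. (3.5b) and (3.5c) produce stresses of at most $k\phi/q$ and $(\eta+\zeta)\omega\phi$. By Eq. (A1),

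$$
\delta p,\ \delta\Pi\lesssim\varepsilon_s\varepsilon_c\,\phi .
\tag{A2}
$$

The terms dropped in passing from Eqs. (3.2) to Eqs. (3.5) have the following sizes.

| Neglected term | Compared with | Relative size |
|---|---|---|
| $\delta p$ in $\alpha$ and other coefficients | their variation with $\phi$ | $\varepsilon_s$ |
| $\kappa\,D\delta p$ | $\nabla\cdot\mathbf v\sim\omega\phi$ | $\varepsilon_s\varepsilon_c$ |
| Fluctuation of viscous heating | $\omega\phi$ | $\varepsilon_s\varepsilon_c$ |
| Inertia, $w(\omega+qv)v$ | $\eta q^2v$ | $\varepsilon_\nu$ |
| Flow generated by $\mathbf v\cdot\nabla\bar p$ | $\mathbf v$ | $k/q$ |
| Fluctuation of the mean current, $\lambda k\phi$ | $\lambda q\varepsilon_c\phi$ | $\varepsilon_s$ |
| Lapse, Lorentz factors, time components of $j$ and $\Pi$, $\mathbf y$-dependence of mean coefficients | the terms they multiply | $\omega/q$ |

Equal-time correlators also receive contributions from fast external frequencies. These describe the instantaneous displacement of the pattern of $m$ by a fast mode. For sound, the displacement spectrum is $T\kappa/q^2$. It gives $\delta W_4\sim T\kappa W_2^2$, which is of order $\varepsilon_c$ relative to $W_2^3$. For shear modes, the correction is the term of relative order $\varepsilon_\nu$ in Eq. (5.4).

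These errors are relative to the largest nonlinearity kept. When shear exchange dominates, its corrections can exceed the diffusive terms of the four-point equation, but they vanish together with $\hat{\mathbf v}$ in equilibrium.

The large term $\mathcal S$ does not limit the accuracy for $N=3$. At that order the flow driven by $J\nabla\phi$ is transverse and creates no pressure, and the heating it causes, $\eta k\,qv\sim\varepsilon_ck\phi^2$, is of relative order $\varepsilon_c$.

## APPENDIX B: THE THREE-POINT EQUATION FROM THE UNREDUCED SYSTEM

Consider Eqs. (3.2) for a homogeneous fluid at rest. At leading order in $\varepsilon_s$, the fast two-point functions are $W_{pp}=T/\kappa$, $W_{v_av_b}=(T/w)\delta_{ab}$ and $W_{pm}=0$.

The advection term in the equation for $m$ enters the equation for $\mathbf W_{vmm}$ through $W_{vv}$:

$$
\partial_\tau\mathbf W_{vmm}=-\frac{i\mathbf q_1}wW_{pmm}+\frac{iT}w(\mathbf q_2\phi_2+\mathbf q_3\phi_3)-(\text{damping}).
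\tag{B1}
$$

On slow time scales the left side is negligible. In the longitudinal component the two ideal terms must cancel. In the transverse component the source balances the damping $\nu q_1^2P_1\mathbf W_{vmm}$. These two conditions are Eq. (4.15).

Next, the linearized equations for $p$ and $m$ give

$$
0=\partial_\tau W_{pm}=-\frac{i\mathbf q\cdot\mathbf W_{vm}}\kappa-\lambda q^2\big(p_n\alpha'W_2+m_n\alpha_pW_{pp}-2m_np_n\big).
\tag{B2}
$$

Using $\kappa p_n=T\alpha_p=b$, we find

$$
\mathbf W_{vm}(\mathbf q)=-i\mathbf q\,b\lambda\,(m_n-\alpha'W_2),
\tag{B3}
$$

where $\mathbf q$ is the wave vector of the velocity.

The fast variables enter the equation for $W_3$ in two ways. Advection contributes

$$
\sum_{j\ne l}i\mathbf q_l\cdot\mathbf W_{vm}(-\mathbf q_j)\,\phi_l
=b\lambda\Big[m_n\sum_jq_j^2\phi_j+2\alpha'\sum_{j<l}\mathbf q_j\cdot\mathbf q_l\,\phi_j\phi_l\Big].
\tag{B4}
$$

The pressure dependence of $\alpha$ contributes

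$$
-\lambda m_n\alpha_p\sum_{\rm cyc}q_1^2W_{pmm}=b\lambda m_n\sum_jq_j^2\phi_j .
\tag{B5}
$$

On the other hand, the terms of Eq. (4.8) that contain $b$ are $-b\lambda\sum_{\rm cyc}(2m_n-\alpha'\phi_1)\,q_1^2\hat p_{23}$. Since $q_1^2\hat p_{23}=\mathbf q_1\cdot\mathbf q_2\,\phi_2+\mathbf q_1\cdot\mathbf q_3\,\phi_3$, they equal the sum of Eqs. (B4) and (B5).

The closure of Ref. [7] gives $b\lambda\alpha'\sum_{\rm cyc}q_1^2\phi_2\phi_3$ in place of this sum. Subtracting it and using $b\lambda\alpha'=-\gamma w'/w$ yields Eq. (4.16).
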